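\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\sn}{\mathsf n}
\newcommand{\sr}{\mathsf r}
\numberwithin{equation}{section}

\begin{document}

\title{Sets of lengths characterize almost all finite class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Krull monoids, class groups, sets of lengths, Characterization Problem, Davenport constant}
\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with a prime divisor in each class. The system $\cL(H)$ of its sets of lengths is determined by $G$, and it is conjectured that $\cL(H)$ in turn determines $G$ whenever $\sD(G)\ge4$. This is known for groups of rank at most two and for homocyclic groups. For arbitrary $r$ and $c$, we prove it for all but finitely many groups $G$ of rank at most $r$ with $\sD(G)\le\sD^*(G)+c$. It follows that the conjecture holds for all but finitely many groups of prime power order and given rank, and for a set of finite abelian groups of density one.
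\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $H$ be a Krull monoid, for instance the multiplicative monoid of nonzero integers of a number field. The set of lengths $\mathsf L(a)$ of $a\in H$ consists of all $k$ such that $a$ is a product of $k$ irreducibles, and $\cL(H)$ denotes the family of all these sets. If $H$ has class group $G$ and each class contains a prime divisor, then $\cL(H)$ equals the system $\cL(G)$ of the monoid of zero-sum sequences over $G$ (\cite[Theorem 3.4.10]{GHK}). Narkiewicz asked for arithmetical characterizations of class groups (\cite[Problem 32]{Na}). In terms of sets of lengths, his question has become known as the Characterization Problem.

\begin{quote}
\emph{Let $G$ be a finite abelian group with Davenport constant $\sD(G)\ge 4$. Is every abelian group $G'$ with $\cL(G')=\cL(G)$ isomorphic to $G$?}
\end{quote}

We call $G$ \emph{characterized} if the answer is yes. Cyclic groups and elementary $2$-groups were settled in \cite{Ge90}, and the groups $C_n^2$ in \cite{Sc09}. Building on \cite{BGGP}, Geroldinger and Schmid \cite{GS} settled all groups of rank at most two. After partial results in \cite{GZ17,Zh18a,Zh18b}, Zhong \cite{Zh26} recently settled all homocyclic groups $C_n^r$. To our knowledge, these are the only infinite families known to be characterized. If finite abelian groups are counted by their order, these families have density $\prod_{j\ge3}\zeta(j)^{-1}\approx0.717$.

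Our main result allows any rank and any number of distinct invariant factors. As usual, $\sD^*(G)$ is the standard lower bound for $\sD(G)$.

\begin{theorem}\label{1.1}
For all $r\in\N$ and $c\in\N_0$ there is a constant $N(r,c)$ with the following property. Let $G$ be a finite abelian group with
\[
\sr(G)\le r,\qquad \sD(G)\le\sD^*(G)+c,\qquad |G|\ge N(r,c).
\]
Then every abelian group $G'$ with $\cL(G')=\cL(G)$ is isomorphic to $G$.
\end{theorem}

The following consequences carry no hypothesis on the Davenport constant.

\begin{corollary}\label{1.2}\
\begin{enumerate}
\item For each $r$, all but finitely many abelian groups of prime power order and rank at most $r$ are characterized (all primes being counted together).
\item For each finite abelian group $Q$, the group $Q\oplus C_m\oplus C_n$ is characterized for all but finitely many $(m,n)\in\N^2$.
\item The proportion of characterized groups among the isomorphism classes of abelian groups of order at most $x$ tends to $1$ as $x\to\infty$.
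\end{enumerate}
\end{corollary}

For trivial $Q$, the second statement is the theorem of \cite{GS} up to finitely many groups. Our proof gives no value for $N(r,c)$, so it does not replace \cite{GS,Zh26} for small groups. It is conjectured that $\sD(G)=\sD^*(G)$ in rank three (\cite[Conjecture 3.5]{GG}), in which case Theorem \ref{1.1} covers all but finitely many groups of rank three. In each rank $r\ge5$ the difference $\sD(G)-\sD^*(G)$ is unbounded (\cite{Wa}), and the general problem remains open.

The proof in \cite{GS} rests on the classification of the minimal zero-sum sequences of length $\sD(G)$ in rank two. Nothing comparable is available in general, and at the outset the rank of $G'$ is not under control. We work instead with sets $L\in\cL(G)$ which have few elements, contain $2k$, and have maximum close to $k\sD(G)$. A zero-sum sequence realizing such a set is nearly of the form $P(-P)$, and $P$ satisfies few linear relations. For $k=1$ this reduction, and the box principle for producing relations, are taken from \cite{BGGP,GGS,GS}. From \cite{GS} we also take the idea of factoring the rare terms of a sequence modulo the subgroup generated by the frequent ones. Lemma \ref{3.2} adapts the polynomial method for sets with few distances (\cite{Ko}). Limit arguments in fixed rank were recently applied to the Davenport constant in \cite{GGWZ}, and ultraproducts to sets of lengths in \cite{Wi}.

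Section \ref{2} fixes the notation. In Section \ref{3} we study the realizations of such sets $L$ and construct examples. In Section \ref{4} we bound the rank of $G'$. In Section \ref{5} we recover first the large and then the small invariant factors.

\section{Zero-sum sequences and ultraproducts: Background}\label{2}

\noindent\textbf{Zero-sum sequences.} We follow \cite{GHK}, and $[a,b]$ denotes an interval of integers. A sequence over an abelian group $A$ is an element of the free abelian monoid with basis $A$. It has a length $|S|$ and a sum $\sigma(S)$, and $-S$ is obtained by negating all terms. Minimal zero-sum sequences are called \emph{atoms}, and the atoms $g(-g)$ are called \emph{pairs}. For a zero-sum sequence $B$, let $\mathsf L(B)$ be the set of all $k$ such that $B$ is a product of $k$ atoms, and let $\cL(A)$ be the family of these sets. The \emph{depths} of a set $L\in\cL(A)$ are the numbers $\max L-\ell$ with $\ell\in L$. An \emph{involution} is an element of order two.

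Let $A$ be finite. We list its invariant factors in \emph{decreasing} order, so that $A\cong\bigoplus_i C_{\sn_i(A)}$ with $\sn_{i+1}(A)\mid\sn_i(A)$, and $\sn_i(A)=1$ precisely for $i>\sr(A)$. If a subgroup $K$ is generated by $p$ elements, then
\[
\sr(K)\le p,\qquad \sn_i(K)\mid\sn_i(A),\qquad \sn_{p+i}(A)\mid\sn_i(A/K)\mid\sn_i(A).
\]
The Davenport constant $\sD(A)$ is the maximal length of an atom, and $\sd(A)=\sD(A)-1$ is the maximal length of a zero-sum free sequence. We put $\sd^*(A)=\sum_i(\sn_i(A)-1)$ and $\sD^*(A)=1+\sd^*(A)$.

\begin{proposition}\label{2.1}
Let $A$ be a finite abelian group.
\begin{enumerate}
\item We have $\sd(A)\ge\sd^*(A)$, with equality for $p$-groups and for $\sr(A)\le2$. Moreover, $\sd(A)\ge\sd(K)+\sd(A/K)$ for each subgroup $K$.
\item If $\sD(A)\ge4$ and $A'$ is an abelian group with $\cL(A')=\cL(A)$, then $A'$ is finite, $\sD(A')=\sD(A)$, and
\[
\max\{\exp(A')-2,\sr(A')-1\}=\max\{\exp(A)-2,\sr(A)-1\}.
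\]
\end{enumerate}
\end{proposition}

\begin{proof}
For 1.\ see \cite[Chapter 5]{GHK}. For 2.\ see \cite[Proposition 7.3.1 and Corollary 4.3.16]{GHK} and \cite[Theorem 1.1]{GZ16}.
\end{proof}

\begin{lemma}\label{2.2}
Let $K=\langle f_1,\dots,f_s\rangle$ be finite and $\rho_1,\dots,\rho_s\in\N_0$. If no nonzero $c\in\Z^s$ with $|c_i|\le\rho_i$ satisfies $\sum c_if_i=0$, then $\sum\rho_i\le\sd^*(K)$.
\end{lemma}

\begin{proof}
Put $x_i=1+\rho_i$ and $y_i=\sn_i(K)$, and suppose that $x_1\ge\dots\ge x_s>x_{s+1}:=0$. The box $\prod_{i\le q}[0,\rho_i]$ maps injectively into $\langle f_1,\dots,f_q\rangle$, whence $S_q=\sum_{i\le q}\log(y_i/x_i)\ge0$. Therefore
\[
\sum_{i\le s}(y_i-x_i)\ge\sum_{i\le s} x_i\log(y_i/x_i)=\sum_{q\le s}(x_q-x_{q+1})S_q\ge0.\qedhere
\]
\end{proof}

\noindent\textbf{Bounded and unbounded quantities.} We shall argue with a sequence of counterexamples, and we fix a nonprincipal ultrafilter on $\N$. From now until the proof of Theorem \ref{1.1}, numbers, finite groups, sequences and sets of lengths are families of such objects indexed by $\N$. A statement about them is meant to hold for a set of indices in the ultrafilter. The integers in this sense form a ring ${}^*\Z\supset\Z$, and those lying in $\Z$ are called \emph{bounded}. A set of bounded cardinality is finite in the ordinary sense.

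We write $x=O(y)$ if $|x|\le Cy$ for some bounded $C$, and $x=o(y)$ if $C|x|\le y$ for all bounded $C$. We write $x\asymp y$ if $x=O(y)$ and $y=O(x)$. Implied constants may depend on all objects chosen so far. A real number which is $O(1)$ has a limit along the ultrafilter, its \emph{standard part}.

For an unbounded integer $m>0$ we define the group
\[
\cN(m)=\{x\in{}^*\Z : m\mid hx\text{ for some bounded }h\ge1\},
\]
and note that $\cN(m)\cap\Z=\{0\}$. A depth $\delta$ of a set $L$ is called \emph{$m$-special} if $\delta+t\in\cN(m)$ for some $t\in[0,2|L|]$.

\begin{lemma}\label{2.3}
Let $m$ be unbounded, let $s$ and $k\ge 1$ be bounded, and let $Y\subset{}^*\Z$ have bounded cardinality. There are bounded $b_0,\dots,b_s\ge2$ such that $y+\sum u_ib_i\notin\cN(m)$ for all $y\in Y$ and all nonzero $u\in[-k,k]^{s+1}$.
\end{lemma}

\begin{proof}
For each $y\in Y$ there is at most one $\beta\in\Z$ with $y+\beta\in\cN(m)$. Take $b_i=b(2k+1)^i$, where $b\ge2$ exceeds all these $|\beta|$.
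\end{proof}

\section{Structural results on sparse sets of lengths and a basic construction}\label{3}

Let $A$ be a finite abelian group, and put $m_i=\sn_i(A)$, $R=\sr(A)$ and $D=\sD(A)$. We suppose that $D$ is unbounded. A set $L\in\cL(A)$ is \emph{sparse of type $(k,\tau)$} if $k\ge 1$ and $|L|$ are bounded, $2k\in L$, and
\[
\tau=kD-\max L=o(D).
\]
Up to Lemma \ref{3.5} we fix such a set, a zero-sum sequence $B$ over $A$ with $\mathsf L(B)=L$, and a factorization of $B$ of maximal length. Collecting the pairs of this factorization, we write
\[
B=P(-P)B_0,\qquad P=\prod_{g\in\Omega}g^{a_g},
\]
where $B_0$ is the product of its other atoms, all $a_g$ are positive, and $\Omega$ contains at most one element of each set $\{g,-g\}$. For $J\subset\Omega$ we put $a(J)=\sum_{g\in J}a_g$.

A \emph{relation} is a nonzero integer vector $c=(c_g)_{g\in\Omega}$ such that $\sum c_gg=0$, $|c_g|\le a_g$ for all $g$, and $|c_g|\le1$ for involutions $g$. Its \emph{norm} is $\|c\|=\sum|c_g|$. It is \emph{minimal} if $W_c=\prod(\operatorname{sgn}(c_g)g)^{|c_g|}$ is an atom. Every relation has norm at least $3$. A family $c^{(1)},\dots,c^{(t)}$ of relations (repetitions allowed) is \emph{compatible} if $\sum_j|c^{(j)}_g|\le a_g$ for all $g$.

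\begin{lemma}\label{3.1}\
\begin{enumerate}
\item We have $|B_0|\le6\tau$ and $kD-3\tau\le|P|\le kD$. Moreover, $a_g\le k$ for involutions $g$.
\item For each subgroup $K$ we have $a(\Omega\cap K)\le k\sD(K)$ and $a(\Omega\setminus K)\ge k\,\sd(A/K)-3\tau$.
\item If $C\mid P$ and $C(-C)$ is a product of $t$ atoms, then $|C|-t$ is a depth of $L$. In particular, $\sum_j(\|c^{(j)}\|-2)$ is a depth for every compatible family of minimal relations.
\item A compatible family has fewer than $|L|$ members, and the norms of relations take a bounded number of values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=U_1\cdots U_{2k}$ with atoms $U_j$.

1. If some $|U_j|\le2$, then $\max L\le(2k-1)D/2+O(1)$, contrary to $\tau=o(D)$. So $0\nmid B$, and no $U_j$ contains an involution twice. We have $2|P|+|B_0|\le2kD$ and $kD-\tau\le|P|+|B_0|/3$, which give the inequalities.

2. Each $U_j$ has at most $\sD(K)$ terms in $K$, and $D\ge\sD(K)+\sd(A/K)$.

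3. Replace $|C|$ pairs of the fixed factorization by the $t$ atoms. For the second statement use the atoms $\pm W_{c^{(j)}}$.

4. Factoring $W_c$ splits a relation $c$ into a compatible family of minimal ones. By 3., a compatible family with $t$ members thus yields $t$ distinct positive depths. It also follows that $\|c\|-2t$ is a depth for some $t\in[1,|L|]$.
\end{proof}

\begin{lemma}\label{3.2}
Let $I,J\subset\Omega$ be disjoint, with $|I|$ bounded. Let $a'_g\in[0,a_g]$, with $a'_g\le1$ for involutions. Then
\[
\prod_{g\in I\cup J}(1+a'_g)\le\big(2+a'(J)\big)^{O(1)}\,|\langle I\cup J\rangle|.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a fibre of the map $x\mapsto\sum x_gg$ on the box $\prod_{g\in I\cup J}[0,a'_g]$, and let $\mathcal D$ be the set of norms of relations. For $y\in Y$ put
\[
p_y(x)=\prod_{d\in\mathcal D}\ \prod_{\eta\in\{\pm1\}^I}\Big(d-\sum_{g\in I}\eta_g(x_g-y_g)-\sum_{g\in J}|x_g-y_g|\Big).
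\]
Then $p_y(y)\ne0$. For $x\in Y\setminus\{y\}$ the vector $x-y$ is a relation, so $p_y(x)=0$. Hence the $p_y$ are linearly independent. They are polynomials of degree at most $2^{|I|}|\mathcal D|$ in the $x_g$ ($g\in I$) and in the $a'(J)$ indicator functions of the conditions $x_g\ge l$ ($g\in J$, $l\in[1,a'_g]$). Thus $|Y|\le(1+|I|+a'(J))^{2^{|I|}|\mathcal D|}$.
\end{proof}

We call $A$ \emph{tame} if $\sum_{i=p+1}^R(m_i-2)=O(\log(2+R))$ for some bounded $p$. Groups of bounded rank are tame. We number $\Omega=\{f_1,f_2,\dots\}$ so that the multiplicities $a_i=a_{f_i}$ decrease, and we put $a_i=0$ for $i>|\Omega|$.

\begin{proposition}\label{3.3}
Suppose that $A$ is tame, and that $k=1$ or $R$ is bounded. Let $s\ge0$ be bounded and such that, for all $i\le s$, $m_i$ is unbounded, $R=O(m_i)$, and $\tau=o(m_i)$. Then $a_i\asymp m_i$ and $|\langle f_1,\dots,f_i\rangle|\asymp m_1\cdots m_i$ for all $i\le s$, and
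\[
\sum_{i>s}a_i\le R+O(m_{s+1}+R^{2/3}).
\]
\end{proposition}

\begin{proof}
Let $p\le s$, suppose that $a_i\asymp m_i$ for $i\le p$, and put $m=m_{p+1}+R+2$. Since $A$ is tame and $m_i\le 2^{m_i-1}$, we have $m_{p+1}\cdots m_{p+q}\le2^{\min\{q,R\}}m^{O(1)}$ for all $q$. So Lemma \ref{3.2}, with $I=\{f_1,\dots,f_p\}$ and $a'=a$ on $I$, gives
\[
\prod_{g\in J}(1+a'_g)\le2^{\min\{|J|,R\}}\big(m+a'(J)\big)^{O(1)}\qquad\text{for }J\subset\Omega\setminus I.
\]
We apply this three times. With $a'_g=1$, it shows that $|\Omega\setminus I|\le R+O(\log m)$. With $a'_g=2$, it shows that only $O(\log m)$ non-involutions in $\Omega\setminus I$ have $a_g\ge2$. With $a'_g=\lfloor2\sqrt m\rfloor$, it shows that only $O(1)$ of these have $a_g\ge2\sqrt m$. If $k=1$, all involutions have $a_g=1$, and if $R$ is bounded, their total multiplicity is bounded. Hence
\begin{equation}\label{light}
\sum_{i>p}a_i\le R+O(a_{p+1}+m^{2/3}).
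\end{equation}
If $a_{p+1}>k$, then Lemma \ref{3.2} with $J=\emptyset$ gives
\begin{equation}\label{top}
a_1\cdots a_{p+1}=O(|\langle f_1,\dots,f_{p+1}\rangle|),\qquad |\langle f_1,\dots,f_{p+1}\rangle|\le m_1\cdots m_{p+1}.
\end{equation}
So $a_{p+1}=O(m_{p+1})$ in any case. If $p<s$, then $m\asymp m_{p+1}$, and Lemma \ref{3.1}.2 yields
\[
\sum_{i>p}a_i\ge\sum_{i>p}(m_i-1)-3\tau\ge m_{p+1}+R-o(m_{p+1}).
\]
Comparison with \eqref{light} shows that $a_{p+1}\asymp m_{p+1}$. The assertions follow by induction, from \eqref{top} and from \eqref{light} with $p=s$.
\end{proof}

In the setting of Proposition \ref{3.3} let $s\ge1$ and $K=\langle f_1,\dots,f_s\rangle$. A \emph{heavy relation} is a minimal relation supported on $\{f_1,\dots,f_s\}$. A \emph{full family} is a compatible family of heavy relations which cannot be enlarged. By Lemma \ref{3.1}.4, every compatible family of heavy relations extends to a full one.

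\begin{lemma}\label{3.4}
All entries of a heavy relation lie in $\cN(m_s)$. For each compatible family of heavy relations, $\sum_j(\|c^{(j)}\|-2)$ is an $m_s$-special depth. If the family is full, then $\sum_j\|c^{(j)}\|\ge a_1+\dots+a_s-\sd^*(K)$.
\end{lemma}

\begin{proof}
Put $n=\sn_s(K)$. Since $\sn_i(K)\mid m_i$ and $|K|\asymp m_1\cdots m_s$, the integer $m_s/n$ is bounded. The epimorphism $C_n^s\to K/nK$ given by $f_1,\dots,f_s$ is bijective, as both groups have order $n^s$. So $\sum c_if_i=0$ implies $n\mid c_i$ for all $i$. This gives the first assertion, and the second follows by Lemma \ref{3.1}. For the third, apply Lemma \ref{2.2} to $\rho_i=a_i-\sum_j|c_i^{(j)}|$.
\end{proof}

Let $q_i$ be the order of $f_i$ modulo $\langle f_1,\dots,f_{i-1}\rangle$.

\begin{lemma}\label{3.5}
Let $R$, $\tau$ and $D-\sD^*(A)$ be bounded, and let $s$ be the number of unbounded $m_i$. Suppose that $k>s2^s$ and that every $m_s$-special depth of $L$ is at most $(k-1)D+O(1)$.
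\begin{enumerate}
\item $K\cong\bigoplus_{i\le s}C_{m_i}$ and $A/K\cong\bigoplus_{i>s}C_{m_i}$.
\item The norms in any full family add up to $(k-1)(m_1+\dots+m_s)$.
\item $q_1,\dots,q_s$ are unbounded, $q_1+\dots+q_s\le D+O(1)$, and $a_i\ge2^sq_i$ for $i\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D=m_1+\dots+m_s+O(1)$. By Proposition \ref{3.3}, $\sum_{i>s}a_i$ is bounded, so $a_1+\dots+a_s=kD+O(1)$. By Lemma \ref{3.4}, the total norm $T$ of a full family satisfies
\[
kD-\sd^*(K)-O(1)\le T\le(k-1)D+O(1).
\]
Hence $\sd^*(K)\ge D-O(1)$. Since $\sn_i(K)\mid m_i$, this forces $\sn_i(K)=m_i$ for $i\le s$. Now $m_{s+i}\mid\sn_i(A/K)$, and a comparison of orders completes the proof of 1. Furthermore, $T-(k-1)(m_1+\dots+m_s)$ is a bounded element of $\cN(m_s)$, which gives 2.

By Proposition \ref{3.3} we have $q_i\asymp m_i$, and the sequence $\prod f_i^{q_i-1}$ is zero-sum free. Finally, Lemma \ref{3.1}.2, applied to $\langle f_1,\dots,f_{i-1}\rangle$, gives $sa_i\ge kq_i-O(1)$.
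\end{proof}

Next we construct sets of lengths whose special depths are under control.

\begin{proposition}\label{3.6}
Suppose that $A$ contains $C_{n_1}\oplus\dots\oplus C_{n_s}\oplus C_2^{\rho_0}\ne0$, where $s\ge0$ is bounded, the $n_i$ are unbounded, and $\rho_0$ is zero or unbounded. Let $k\ge1$ be bounded. For each of the following two properties there is an $L\in\cL(A)$ which has this property and satisfies $|L|=O(1)$, $2k\in L$, and $\max L=k(n_1+\dots+n_s+\rho_0)+O(1)$.
\begin{enumerate}
\item (For $\rho_0=0$.) Every depth has the form $\sum j_in_i+\varepsilon$ with $j_i\in[0,k]$ and $|\varepsilon|\le8sk$.
\item (For a given unbounded $m$.) Every $m$-special depth has the form
\[
\sum_{i=1}^s j_i(n_i-2)+\theta\qquad\text{with }j_i\in[0,k-1]\text{ and }0\le\theta=O(1),
\]
where $\theta=0$ if some $j_i$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b_0,\dots,b_s\ge2$ be bounded, and put $\rho=\max\{0,\rho_0-b_0\}$. Choose independent elements $e_1,\dots,e_s,e'_1,\dots,e'_\rho$ of orders $n_1,\dots,n_s,2,\dots,2$. With $x=\sum b_ie_i+\sum e'_j$, the sequence
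\[
U=x\,e'_1\cdots e'_\rho\prod_{i=1}^se_i^{n_i-b_i}
\]
is an atom. Let $L=\mathsf L(U^k(-U)^k)$. Then $2k\in L$ and $\max L=k|U|$.

Consider any factorization. Compared with the factorization into pairs, it lacks $X$ pairs $x(-x)$ and $c_i$ pairs $e_i(-e_i)$, say. Its atoms other than pairs are of two kinds. For each $i$ there are $h_i$ atoms $(\pm e_i)^{n_i}$. In addition there are $Z\le2X\le2k$ atoms containing $x$ or $-x$, each with some multiplicity $v\in[1,k]$. Such an atom contains all the $e'_j$ once if $v$ is odd, and none of them otherwise. So the number $u_0\le k$ of lacking pairs $e'_je'_j$ does not depend on $j$ (we put $u_0=0$ if $\rho=0$). Such an atom also contains either $vb_i$ or $n_i-vb_i$ copies of one of $\pm e_i$, and we call it \emph{short} or \emph{long at $i$} accordingly.

Let $l_i$ be the number of atoms which are long at $i$, and let $X+u_i$ be the sum of the $v$ over those which are short at $i$. The corresponding sum over the long ones is $X-u_i$. The terms $e_i$ and $-e_i$ are equally frequent outside the pairs, and $n_i$ is unbounded. Hence $h_i+l_i=2j_i$ is even, $c_i=j_in_i+u_ib_i$, and $j_i\in[0,k]$. The depth of the factorization is $\sum c_i+u_0\rho+X-\sum h_i-Z$, that is,
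\begin{equation}\label{depth}
\sum_{i=1}^s j_i(n_i-2)+\sum_{i=1}^s u_ib_i+u_0\rho+\theta,\qquad\text{where }\theta=\sum_{i=1}^s l_i+X-Z.
\end{equation}
Here $|u_i|\le k$ and $|\theta|\le(2s+1)k$. So $|L|$ has a bound independent of the $b_i$, and the choice $b_i=2$ gives 1.

By Lemma \ref{2.3} we can choose the $b_i$ so that \eqref{depth} is $m$-special only if $u_0=\dots=u_s=0$. In that case $j_in_i\le k(n_i-b_i)$, whence $j_i\le k-1$. If $X=0$, then $\theta=0$. Suppose that $X>0$. Then $s\ge1$, because $u_0=X$ for $s=0$. For each $i$ some atom is long at $i$, so all $j_i$ are positive. At most $X$ atoms are short at $1$, so $Z\le X+l_1$ and $\theta\ge0$.
\end{proof}

\section{A bound for the rank of $G'$}\label{4}

In this section and in Propositions \ref{5.1} and \ref{5.2}, $G$ and $G'$ are finite abelian groups such that
\begin{equation}\label{standing}
\cL(G)=\cL(G'),\quad |G|\text{ is unbounded},\quad \sr(G)\text{ and }\sD(G)-\sD^*(G)\text{ are bounded}.
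\end{equation}
We put $D=\sD(G)=\sD(G')$, $n_i=\sn_i(G)$, $m_i=\sn_i(G')$ and $R=\sr(G')$. Let $s\ge1$ be the number of unbounded $n_i$, so that $D=n_1+\dots+n_s+O(1)$. The goal of the section is the following result.

\begin{proposition}\label{4.1}
Both $R$ and $\sD(G')-\sD^*(G')$ are bounded.
\end{proposition}

We first prove a weaker statement.

\begin{lemma}\label{4.2}
The group $G'$ is tame.
\end{lemma}

\begin{proof}
Divide $n_1,\dots,n_s$ into classes with respect to $\asymp$. The smallest members of the classes, together with $1$, form a basis of the group $\Z+\sum\Z n_i$. So there is a homomorphism $\nu$ from this group to $\Z$ with $\nu(1)=0$ and all $\nu(n_i)\ge1$. Put $C=8s+\sum\nu(n_i)$, and choose bounded integers $Z$ and $k$ with
\[
\log Z\ge72C\qquad\text{and}\qquad k\ge216Z.
\]
Let $L\in\cL(G)$ be given by Proposition \ref{3.6}.1. It is sparse over $A=G'$ with bounded $\tau$, and we use the notation of Section \ref{3} for a realization over $G'$.

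Every compatible family has at most $Ck$ members. Indeed, we may suppose that its members are minimal, and then all subsums of the positive numbers $\|c^{(j)}\|-2$ are depths. At most $k\sum\nu(n_i)$ of these numbers have $\nu\ge1$. The others add up to a depth with $\nu=0$, which is at most $8sk$.

Put $M=Ck+1$, and let $\Omega_1$ be the set of non-involutions in $\Omega$. For $I\subset\Omega_1$ of bounded cardinality put
\[
\gamma(I)=|\langle I\rangle|^{-1}\prod_{g\in I}(1+\lfloor a_g/3\rfloor).
\]

\begin{enumerate}
\item[{\bf A1.}] The numbers $\gamma(I)$ lie below a common bounded integer.
\end{enumerate}

\emph{Proof of} {\bf A1}. Consider the relations $c$ whose support is a subset of $\Omega_1$ of bounded cardinality and which satisfy $|c_g|\le a_g/3$ for all $g$. By the box principle there are at least $\gamma(I)-1$ of them. So if {\bf A1} fails, there is an ordinary infinite sequence $c^{(1)},c^{(2)},\dots$ of distinct such relations. The union of their supports is countable. After passing to a subsequence, the standard parts of $c_g^{(j)}/a_g$ converge for each $g$ as $j\to\infty$.

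Now choose $d^{(1)},\dots,d^{(M)}$ one after the other, each as the difference of two members lying so far out that $|d_g^{(l)}|\le a_g/(3M)$ on the supports of $d^{(1)},\dots,d^{(l-1)}$. Then $\sum_l|d^{(l)}_g|\le2a_g/3+a_g/3$ for every $g$. This is a compatible family with $M$ members, a contradiction. \qed({\bf A1})

\smallskip
By {\bf A1} we can fix $I$ such that $\gamma(I')\le2\gamma(I)$ for all $I'$. Put $K=\langle I\rangle$ and $Q=G'/K$. Since $\gamma(\emptyset)=1$, we have
\begin{equation}\label{dense}
\prod_{g\in I}(1+a_g)\ge|K|/2.
\end{equation}
We put
\[
N_1=|\Omega_1\setminus K|,\quad \mu=a(\Omega_1\setminus K),\quad \lambda=\sum_{i\le N_1}\sn_i(Q),\quad \psi(q)=\big(\sn_1(Q)\cdots\sn_q(Q)\big)^{1/q}.
\]
The function $\psi$ is nonincreasing, and $K$ together with $q$ further elements generates a group of order at most $|K|\psi(q)^q$. Carleman's inequality states that $\sum_{q\le N_1}\psi(q)\le\mathrm e\lambda$, where $\mathrm e=2.718\ldots$

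\begin{enumerate}
\item[{\bf A2.}] $\mu\le k\lambda/6$.
\end{enumerate}

\emph{Proof of} {\bf A2}. Let $a'_g\in[0,a_g]$, for $g\in\Omega_1\setminus K$, have sum greater than $18Z\lambda$. Arrange these numbers as $a'_1\ge\dots\ge a'_{N_1}$. Since $\sum_{p\le N_1}\psi(\lceil p/Z\rceil)\le3Z\lambda$, there is a $p$ with $a'_p>6\psi(\lceil p/Z\rceil)\ge6\psi(p)$. If $p$ were bounded, adjoining the first $p$ elements to $I$ would multiply $\gamma(I)$ by more than $2^p$. So $p$ is unbounded, and the sum of $1/q$ over $q\in[\lceil p/Z\rceil,p]$ is $\log Z+o(1)$. By Carleman's inequality, some $q$ in this interval satisfies $q\psi(q)\le3\lambda/\log Z$. This $q$ is unbounded, and $a'_q>6\psi(q)$.

Consider the box with sides $[0,\lfloor2\psi(q)\rfloor]$ at the first $q$ elements and $[0,\lfloor a_g/M\rfloor]$ at $g\in I$. By \eqref{dense} it has at least $2^{q-1}M^{-|I|}\psi(q)^q|K|>\psi(q)^q|K|$ points. Hence there is a relation $c$ with $|c_g|\le a_g/M$ on $I$ and $|c_g|\le a'_g$ on the rest of its support, and with $\sum_{g\notin I}|c_g|\le6\lambda/\log Z$.

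Starting from $a'=a$, we replace $a'_g$ by $a'_g-|c_g|$ and repeat this step as long as possible. It cannot be done $M$ times, since the relations would be compatible. Therefore $\mu\le18Z\lambda+6Ck\lambda/\log Z\le k\lambda/6$. \qed({\bf A2})

\smallskip
Let $N_2$ be the number of involutions in $\Omega\setminus K$ and $\mu_2$ their total multiplicity. Put $N=N_1+N_2$, and write $\sd^*(Q)=\sr(Q)+E$. By Lemma \ref{3.1} (whose second part we apply both to $K$ and to the $2$-torsion subgroup),
\[
\mu+\mu_2\ge k(\sr(Q)+E)-O(1),\qquad\mu_2\le kN_2,\qquad\mu_2\le k(R+1)\le k\,\sr(Q)+O(1).
\]
So both $E$ and $\sr(Q)+E-N_2$ are at most $\mu/k+O(1)$. We apply Lemma \ref{3.2} with $a'=a$ on $I$ and $a'=1$ on $J=\Omega\setminus K$. By \eqref{dense} and $\log_2|Q|\le\sd^*(Q)$, this gives
\begin{equation}\label{count}
N\le\sr(Q)+E+O(\log(2+N)).
\end{equation}
Hence $N_1\le\mu/k+O(\log(2+N))$, and by {\bf A2}
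\[
\lambda\le E+2N_1\le3\mu/k+O(\log(2+N))\le\lambda/2+O(\log(2+N)).
\]
So $\lambda$, $\mu$ and $E$ are $O(\log(2+N))$. Now \eqref{count} gives $N=O(R)$, whence $E=O(\log(2+R))$. Since $m_{|I|+i}\mid\sn_i(Q)$, we have $\sum_{i=|I|+1}^R(m_i-2)\le E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{4.1}]
Let $s'$ be the number of indices $i$ such that $m_i$ is unbounded and $R=O(m_i)$. It is bounded by Lemma \ref{4.2}, and we put $\Sigma'=m_1+\dots+m_{s'}$. Let $L\in\cL(G)$ be given by Proposition \ref{3.6}.2 with $k=1$, $\rho_0=0$ and $m=m_{s'}$ (any $m$ if $s'=0$). Its only $m$-special depth is $0$. We realize $L$ over $G'$. If $s'\ge1$, Lemma \ref{3.4} shows that the empty family is full, so $a_1+\dots+a_{s'}\le\Sigma'$. By Proposition \ref{3.3},
\[
D\le\Sigma'+R+O(m_{s'+1}+R^{2/3}).
\]
If $R$ is bounded, then so is $m_{s'+1}$, and we are done.

Assume that $R$ is unbounded. Then $m_{s'+1}=o(R)$, and with $D\ge\sD^*(G')$ we obtain $D=\Sigma'+R+o(R)$. Tameness implies $m_R=2$, so $G'$ contains $C_{m_1}\oplus\dots\oplus C_{m_{s'}}\oplus C_2^{R-s'}$. Let $p$ be the number of indices $i$ with $R=O(n_i)$. Since $R\le D=O(n_1)$, we have $p\ge1$. Proposition \ref{3.6}.2, with $k=2$ and $m=n_p$, yields an $L'\in\cL(G')$ all of whose $n_p$-special depths are at most $\Sigma'+O(1)$.

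The set $L'$ is sparse over $G$, with $\tau=o(R)$. We realize it over $G$ and apply Proposition \ref{3.3} with $p$ in place of $s$. Since $G$ has bounded rank and $n_{p+1}=o(R)$, we get $a_1+\dots+a_p\ge2D-o(R)$. By Lemma \ref{3.4}, a full family gives an $n_p$-special depth which is at least $D-o(R)=\Sigma'+R-o(R)$. This is a contradiction.
\end{proof}

\section{Characterization of $G$ by the system $\cL(G)$}\label{5}

We keep the notation fixed after \eqref{standing}. By Proposition \ref{4.1}, the hypotheses are now symmetric in $G$ and $G'$. Let $s'$ be the number of unbounded $m_i$. By Proposition \ref{2.1}.2 we have $m_1=n_1$.

\begin{proposition}\label{5.1}
We have $s'=s$ and $m_i=n_i$ for all $i\le s$.
\end{proposition}

\begin{proof}
Put $\Sigma=n_1+\dots+n_s$ and $\Sigma'=m_1+\dots+m_{s'}$. Both are $D+O(1)$. Let $k>s'2^{s'}$ be bounded, and let $L\in\cL(G)$ be given by Proposition \ref{3.6}.2 with $\rho_0=0$ and $m=m_{s'}$. We realize $L$ over $G'$, where Lemma \ref{3.5} applies. We write ``special'' for ``$m_{s'}$-special''. By Proposition \ref{3.6}.2, a special depth $\delta$ for which $D-\delta$ is positive and unbounded has the form
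\begin{equation}\label{exact}
\delta=\sum j_i(n_i-2)\qquad\text{with } j_i\in[0,k-1].
\end{equation}
We prove three assertions.

\begin{enumerate}
\item[{\bf A1.}] $\Sigma'=\Sigma$, and every heavy relation has norm in $\{n_1,\dots,n_s,\Sigma\}$.
\item[{\bf A2.}] If $s'\ge3$, then $q_if_i=0$ for all $i\le s'$.
\item[{\bf A3.}] If $s'\ge3$, then $s'\le s$, and for each $p\le s'$ the sum of the last $p$ of $m_1,\dots,m_{s'}$ is at least the sum of the last $p$ of $n_1,\dots,n_s$.
\end{enumerate}

\emph{Proof of} {\bf A1}. Let $c$ be a heavy relation with $\|c\|\ne\Sigma'$. Since $\|c\|\le D$ and $\|c\|-\Sigma'\in\cN(m_{s'})$, the number $D-\|c\|$ is positive and unbounded. So \eqref{exact} applies to $\|c\|-2$, and we obtain
\[
\|c\|=\sum j_in_i-2w(c),\qquad\text{where } w(c)=\sum j_i-1\ge0.
\]
Extend $c$ to a full family, and let $h$ be the number of its members of norm $\Sigma'$. By Lemma \ref{3.5}.2 we have $h\le k-2$, and the norms of the other members $c'$ add up to $(k-1-h)\Sigma'$. Hence
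\[
(k-1-h)(\Sigma'-\Sigma)+2\sum_{c'}w(c')=0,
\]
because the left side is a bounded multiple of $n_s$. Thus $\Sigma'\le\Sigma$ provided that such a $c$ exists. If $s'\ge2$, the relation $q_1f_1=0$ will do. If $s'=1$, then $\Sigma'=n_1\le\Sigma$ anyway. By symmetry, $\Sigma'=\Sigma$. The displayed equation now gives $w(c)=0$, so $\|c\|$ is one of the $n_i$. \qed({\bf A1})

\smallskip
\emph{Proof of} {\bf A2}. Assume to the contrary that $p$ is minimal with $q_pf_p\ne0$. Then $f_1,\dots,f_{p-1}$ are independent of orders $q_1,\dots,q_{p-1}$. We can write $q_pf_p=\sum_{l<p}y_lf_l$, where $y_i\in[1,q_i-1]$ for one index $i$ and $|y_l|\le q_l/2$ for all others. Let $\mathbf e_l$ denote the unit vectors. Then
\[
c=q_p\mathbf e_p-\sum_{l<p} y_l\mathbf e_l,\qquad c'=-c-q_i\mathbf e_i,\qquad c''=q_i\mathbf e_i
\]
are heavy relations. Indeed, they satisfy the required bounds by Lemma \ref{3.5}.3. A zero-sum subsequence of $W_c$ or $W_{c'}$ contains all or none of the terms $\pm f_p$, and the other terms form a zero-sum free sequence. We have
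\[
W_cW_{c'}W_{c''}=C(-C),\qquad\text{where }\ C=f_p^{q_p}f_i^{q_i}\prod_{l<p,\,l\ne i}f_l^{|y_l|}\ \text{ divides }P.
\]
So $|C|-3$ is a special depth. As $s'\ge3$, there is an index $l\notin\{i,p\}$, and Lemma \ref{3.5}.3 gives $|C|\le D-q_l/2+O(1)$. By \eqref{exact}, $|C|\equiv3-2j\pmod{n_s}$ for some bounded $j$. On the other hand, $2|C|=\|c\|+\|c'\|+\|c''\|$ is divisible by $n_s$, by {\bf A1}. Thus $6-4j=0$, which is impossible. \qed({\bf A2})

\smallskip
\emph{Proof of} {\bf A3}. By {\bf A2} we have $K\cong\bigoplus C_{q_i}$. Since $q_i\le m_1<\Sigma$, {\bf A1} shows that each $q_i$ is one of $n_1,\dots,n_s$. So the $q_i$ are totally ordered by divisibility, and by Lemma \ref{3.5}.1 they are a permutation of $m_1,\dots,m_{s'}$. We have $a_i\le kq_i$ by Lemma \ref{3.1}.2, and $\sum_{i\le s'} a_i=k\sum q_i+O(1)$. Hence $a_i\ge(k-1)q_i$.

Let $T$ be the sum of the $p$ smallest $q_i$. Using each of the corresponding relations $q_i\mathbf e_i$ exactly $k-1$ times, we obtain a special depth
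\[
(k-1)(T-2p)=\sum j_l(n_l-2)+\theta,\qquad j_l\in[0,k-1],\quad 0\le\theta=O(1).
\]
Reduction modulo $n_s$ gives $2\sum j_l=2p(k-1)+\theta$, and then $\sum j_ln_l=(k-1)T$. The weights $j_l/(k-1)$ lie between $0$ and $1$ and add up to at least $p$. So $p\le s$, and $T$ is at least the sum of the $p$ smallest of $n_1,\dots,n_s$. \qed({\bf A3})

\smallskip
If $s,s'\le2$, the proposition follows from $m_1=n_1$ and $\Sigma'=\Sigma$. Otherwise we may suppose that $s'\ge3$. Then $s\ge3$ by {\bf A3}, so {\bf A3} holds in both directions, and the proposition follows again.
\end{proof}

\begin{proposition}\label{5.2}
We have $G\cong G'$.
\end{proposition}

\begin{proof}
By Proposition \ref{5.1} we can write $G=Q\oplus\langle e_1\rangle\oplus\dots\oplus\langle e_s\rangle$, with $e_i$ of order $n_i$, and $G'\cong Q'\oplus C_{n_1}\oplus\dots\oplus C_{n_s}$, where $Q$ and $Q'$ have bounded order. We may suppose that $|Q|\ge|Q'|$ and $|Q|>1$. It suffices to find a subgroup $Q_0\subset Q'$ and an epimorphism $Q_0^s\to Q^s$. For then $Q_0=Q'$ and $(Q')^s\cong Q^s$, whence $Q'\cong Q$.

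Put
\[
w=|Q'|,\qquad M_1=(8s+2^s)w,\qquad M_2=swM_1+1.
\]
Let $h_1,\dots,h_N$ list the nonzero elements of $Q$, each of them $2M_2$ times, and put $k=N+1>s2^s$. Consider the $\Q$-vector space
\[
\Gamma=\Q\otimes_\Z\big({}^*\Z/(\Z+n_s\,{}^*\Z)\big),
\]
in which $\cN(n_s)$ has image zero. Put $\omega=\lfloor n_s^{1/(Ns+1)}\rfloor$, and let $\xi_{t,i}$ (for $t\in[1,N]$, $i\in[1,s]$) be the numbers $\omega,\omega^2,\dots,\omega^{Ns}$. Their images in $\Gamma$ are linearly independent, and we identify their span with $\Q^{Ns}$.

Let $b_1,\dots,b_s\ge2$ be bounded, and put $e_0=\sum e_i$, $x=\sum b_ie_i$ and $x_t=\sum_i\xi_{t,i}e_i$. The sequences
\begin{gather*}
U=x\prod_{i=1}^s e_i^{n_i-b_i},\qquad V=(-e_0)\prod_{i=1}^s(-e_i)^{n_i-1},\\
V_t=(h_t+x_t)(e_0-h_t-x_t)\prod_{i=1}^s e_i^{n_i-1}
\end{gather*}
are atoms. Let $L$ be the set of lengths of
\begin{equation}\label{tester}
U(-U)\prod_{t=1}^NV_tV=F_0\prod_{i=1}^s\big(e_i(-e_i)\big)^{kn_i-N-b_i},
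\end{equation}
where $F_0=x(-x)\prod_t(h_t+x_t)(e_0-h_t-x_t)(-e_0)$. Then $2k\in L$ and $\max L=kD+O(1)$.

\begin{enumerate}
\item[{\bf A1.}] $|L|$ is bounded, and the $b_i$ can be chosen so that every $n_s$-special depth of $L$ is at most $(k-1)D+O(1)$.
\end{enumerate}

\emph{Proof of} {\bf A1}. We regard the terms of $F_0$ as distinguishable from the others. Suppose that a factorization lacks $c_i$ of the pairs $e_i(-e_i)$ in \eqref{tester}. Besides such pairs it has at most $|F_0|+2ks$ atoms. So its depth differs from $\sum c_i$ by an amount with a bound independent of the $b_i$. Modulo $n_i$, the number $c_i$ is the $e_i$-coordinate of the sum of those terms of $F_0$ which share an atom with some $-e_i$. Therefore
\[
c_i=j_in_i+u_ib_i+\sum_tz_{t,i}\xi_{t,i}+\varepsilon_i,\qquad j_i\in[0,k],\quad u_i,z_{t,i}\in[-1,1],\quad|\varepsilon_i|\le N.
\]
Thus $|L|$ has a bound independent of the $b_i$. By Lemma \ref{2.3} we can choose the $b_i$ so that a special depth has all $u_i=0$. Passing to $\Gamma$, we see that it also has all $z_{t,i}=0$. Then $j_in_i-N\le c_i\le kn_i-N-b_i$, whence $j_i\le k-1$. \qed({\bf A1})

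\smallskip
We fix such $b_i$, and let $X$ be the image in $\Gamma$ of the set of depths of $L$. For both $A=G$ and $A=G'$, the set $L$ has a realization
\begin{equation}\label{shape}
B=g_1\cdots g_l\prod_{i=1}^s\big(f_i(-f_i)\big)^{a_i}
\end{equation}
over $A$ such that $l$ is bounded, $K=\langle f_1,\dots,f_s\rangle\cong\bigoplus_{i\le s} C_{n_i}$, and $a_i\ge2^sq_i$. For $G$ this is \eqref{tester}. For $G'$ it follows from {\bf A1}, Proposition \ref{3.3} and Lemma \ref{3.5}, which also gives $G'/K\cong Q'$.

As in Lemma \ref{3.4}, $\sum c_if_i=0$ implies $n_s\mid c_i$. So $\varphi_i(\sum_p c_pf_p)=c_i$ defines a homomorphism $K\to\Gamma$. It extends uniquely to $A$, since $K$ has bounded index. A \emph{colouring} $\kappa$ assigns to each $j\in[1,l]$ a subset $\kappa(j)\subset[1,s]$. It is \emph{balanced} if, for each colour, the terms $g_j$ of that colour have their sum in $K$. Its \emph{value} is $\sum_j\sum_{i\in\kappa(j)}\varphi_i(g_j)$.

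\begin{enumerate}
\item[{\bf A2.}] For both realizations, $X$ is the set of values of the balanced colourings.
\end{enumerate}

\emph{Proof of} {\bf A2}. Again we regard $g_1,\dots,g_l$ as distinguishable from the other terms. In a factorization of $B$, each atom other than the pairs $f_i(-f_i)$ has the form $TW_c$, where $T\mid g_1\cdots g_l$ and $W_c=\prod(\operatorname{sgn}(c_i)f_i)^{|c_i|}$. The number of these atoms is bounded. Indeed, at most $l$ of them have $T\ne1$, and at most $2s|L|$ have $|c_i|>a_i/|L|$ for some $i$. Fewer than $|L|$ remain, for otherwise the argument of Lemma \ref{3.1}.4 would give more than $|L|$ lengths.

Since $\max L=\sum a_i+O(1)$, the depth of the factorization equals, in $\Gamma$, the total number of terms $-f_1,\dots,-f_s$ outside the pairs. For an atom $TW_c$ we have $\varphi_i(\sigma(T))=-c_i$ in $\Gamma$. Give the terms of $T$ the colour $\{i : c_i<0\}$. This colouring is balanced, and its value is the image of the depth.

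Conversely, let a balanced colouring be given, and let $T_J$ be the product of the terms of colour $J$. Choosing $c_s,\dots,c_1$ in this order, we find a vector $c$ such that $T_JW_c$ has sum zero, $-q_i<c_i\le0$ for $i\in J$, and $0\le c_i<q_i$ for $i\notin J$. The product of these $2^s$ sequences divides $B$. Factor each of them, and the cofactor, in any way. By the same count, the image of the resulting depth is the value of the colouring. \qed({\bf A2})

\smallskip
Define $\chi\colon\Z^{Ns}\to Q^s$ by $\chi(z)=\big(\sum_tz_{t,i}h_t\big)_{i\in[1,s]}$.

\begin{enumerate}
\item[{\bf A3.}] $X\subset[-1,1]^{Ns}\cap\ker\chi$. On any set of at most $M_2$ coordinates, $X$ attains every pattern with entries in $[-1,1]$.
\end{enumerate}

\emph{Proof of} {\bf A3}. We apply {\bf A2} to \eqref{tester}. There $\varphi_i(h_t+x_t)=\xi_{t,i}$ and $\varphi_i(e_0-h_t-x_t)=-\xi_{t,i}$. All other terms of $F_0$ lie in $K$ and are mapped to $0$. In a balanced colouring, the terms whose colour contains $i$ have their sum in $K$. This gives the inclusion.

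For each $t$ occurring in the given coordinates, colour $h_t+x_t$ and $e_0-h_t-x_t$ so as to produce the pattern. For each such $t$ choose a separate unused index $t'$ with $h_{t'}=h_t$, and give its two terms the same two colours in reverse order. With the colour $\emptyset$ on all other terms, the colouring is balanced. \qed({\bf A3})

\smallskip
Now consider the realization \eqref{shape} over $G'$, and identify $G'/K$ with $Q'$. Fix a linear projection of $\Gamma$ onto $\Q^{Ns}$, and let $y_{j,i}\in\Q^{Ns}$ be the image of $\varphi_i(g_j)$. Then {\bf A2} remains true with $y_{j,i}$ in place of $\varphi_i(g_j)$. A class in $Q'$ is called \emph{common} if it contains more than $M_1$ of the terms $g_j$, and then these terms are called common too. Let $Q_0\subset Q'$ be generated by the common classes.

\begin{enumerate}
\item[{\bf A4.}] If $g_j$ is common, then each $y_{j,i}$ is zero or, up to sign, a unit vector. Up to sign, all but fewer than $M_2$ of the unit vectors occur in this way.
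\end{enumerate}

\emph{Proof of} {\bf A4}. Fix a class, an index $i$, and a coordinate. Colouring $w$ or $2w$ terms of the class with $\{i\}$, and all other terms with $\emptyset$, is balanced. Since $X\subset[-1,1]^{Ns}$, any $w$ terms of the class for which $y_{j,i}$ is positive at the coordinate contribute exactly $1$ there. So there are fewer than $2w$ such terms, and the same holds for negative entries.

Now fix two coordinates, and call a term $g_j$ \emph{idle} if it is common and all its vectors $y_{j,i}$ vanish at both. By the above, each common class has more than $M_1-8sw=2^sw$ idle terms. Let $g_j$ be common, and suppose that the restriction $z$ of $y_{j,i}$ to the two coordinates is nonzero. Take any balanced colouring, and switch the membership of $i$ in $\kappa(j)$. For each colour, the classes of the non-idle terms of that colour then add up to an element of $Q_0$. So we can restore the balance by recolouring the idle terms. Each nonempty colour needs fewer than $w$ of them from each common class, and the colour $\emptyset$ is then balanced because $g_1+\dots+g_l=0$.

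By {\bf A3}, it follows that for each $v\in[-1,1]^2$ one of $v\pm z$ lies in $[-1,1]^2$. Taking $v=(0,0)$, $(1,1)$ and $(1,-1)$, we see that $z$ is a unit vector up to sign. As the two coordinates were arbitrary, the first assertion follows.

On those coordinates whose unit vectors do not occur, the value of a colouring depends only on the colours of the at most $wM_1$ terms which are not common. So $X$ has at most $2^{swM_1}<3^{M_2}$ patterns there. By {\bf A3} there are fewer than $M_2$ such coordinates. \qed({\bf A4})

\smallskip
Fix $i\in[1,s]$, and let $J$ be a set of indices of common terms whose classes add up to zero. Colouring $J$ with $\{i\}$ and the rest with $\emptyset$, we obtain $\sum_{j\in J}\chi(y_{j,i})=0$ from {\bf A3}. Apply this to all sets of $w$ terms from one common class. As the class has more than $w$ terms, $\chi(y_{j,i})$ depends only on the class of $g_j$ and is annihilated by $w$. Every integral relation between common classes, with its coefficients reduced modulo $w$, is given by such a set $J$. Hence there is a homomorphism
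\[
\eta_i\colon Q_0\to Q^s\qquad\text{with}\qquad\eta_i(g_j+K)=\chi(y_{j,i})\ \text{ for all common }g_j.
\]
Each element of $Q^s$ with exactly one nonzero entry is the image under $\chi$ of $2M_2$ unit vectors. By {\bf A4} it lies in the image of some $\eta_i$. So $\eta_1,\dots,\eta_s$ combine to an epimorphism $Q_0^s\to Q^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Assume that the theorem fails for $r$ and $c$. Then there are pairs $G_\nu\not\cong G'_\nu$, for $\nu\in\N$, with $\cL(G_\nu)=\cL(G'_\nu)$, $\sr(G_\nu)\le r$, $4\le\sD(G_\nu)\le\sD^*(G_\nu)+c$, and $|G_\nu|\to\infty$. The groups $G'_\nu$ are finite by Proposition \ref{2.1}.2, and the families $G=(G_\nu)$ and $G'=(G'_\nu)$ satisfy \eqref{standing}. By Proposition \ref{5.2}, $G_\nu\cong G'_\nu$ for all $\nu$ in a set of the ultrafilter, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
1. By Proposition \ref{2.1}.1, Theorem \ref{1.1} applies with $c=0$.

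2. The group $G=Q\oplus C_m\oplus C_n$ has rank at most $r=\sr(Q)+2$, and $e=\sn_3(G)$ divides $\exp(Q)$. The group $eG$ has rank at most two, so $e\,\sD(eG)\le\sn_1(G)+\sn_2(G)-1\le\sD^*(G)$. We use the standard inductive method. Among any $e^{r+1}$ terms there are $e$ in one coset of $eG$, and their sum lies in $eG$. So a sequence of length $e\,\sD(eG)+e^{r+1}$ has $\sD(eG)$ disjoint nonempty subsequences with sums in $eG$, and hence a nonempty zero-sum subsequence. Thus $\sD(G)\le\sD^*(G)+\exp(Q)^{r+1}$, and Theorem \ref{1.1} applies.

3. Every finite abelian group has the form $Q\oplus C_n$ with $\exp(Q)\mid n$. For a given $Q$, at most $x/(|Q|\exp(Q))$ of these groups have order at most $x$. Parametrizing $Q$ by the quotients $\sn_j(Q)/\sn_{j+1}(Q)$, we find
\[
\sum_Q\frac1{|Q|\exp(Q)}=\prod_{j\ge2}\zeta(j)<\infty.
\]
Given $\varepsilon>0$, all $Q$ outside a suitable finite set therefore account for at most $\varepsilon x$ groups. By 2., the remaining $Q$ give only finitely many groups which are not characterized. Since there are at least $\lfloor x\rfloor$ abelian groups of order at most $x$, the assertion follows.
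\end{proof}

\begin{thebibliography}{99}

\bibitem{BGGP} P.~Baginski, A.~Geroldinger, D.J.~Grynkiewicz, and A.~Philipp, \emph{Products of two atoms in Krull monoids and arithmetical characterizations of class groups}, Eur. J. Comb. \textbf{34} (2013), 1244--1268.

\bibitem{GG} W.~Gao and A.~Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{Ge90} A.~Geroldinger, \emph{Systeme von L\"angenmengen}, Abh. Math. Semin. Univ. Hamb. \textbf{60} (1990), 115--130.

\bibitem{GGS} A.~Geroldinger, D.J.~Grynkiewicz, and W.A.~Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordx. \textbf{23} (2011), 137--169.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

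\bibitem{GS} A.~Geroldinger and W.A.~Schmid, \emph{A characterization of class groups via sets of lengths}, J. Korean Math. Soc. \textbf{56} (2019), 869--915; arXiv:1503.04679.

\bibitem{GZ16} A.~Geroldinger and Q.~Zhong, \emph{The set of minimal distances in Krull monoids}, Acta Arith. \textbf{173} (2016), 97--120.

\bibitem{GZ17} A.~Geroldinger and Q.~Zhong, \emph{A characterization of class groups via sets of lengths II}, J. Th\'eor. Nombres Bordx. \textbf{29} (2017), 327--346.

\bibitem{Ko} T.H.~Koornwinder, \emph{A note on the absolute bound for systems of lines}, Indag. Math. \textbf{38} (1976), 152--153.

\bibitem{Na} W.~Narkiewicz, \emph{Elementary and Analytic Theory of Algebraic Numbers}, PWN, 1974.

\bibitem{Sc09} W.A.~Schmid, \emph{Arithmetical characterization of class groups of the form $\Z/n\Z\oplus\Z/n\Z$ via the system of sets of lengths}, Abh. Math. Semin. Univ. Hamb. \textbf{79} (2009), 25--35.

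\bibitem{Wa} G.~Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\bibitem{Wi} D.~Windisch, \emph{On the arithmetic of ultraproducts of commutative cancellative monoids}, arXiv:2311.16662.

\bibitem{Zh18a} Q.~Zhong, \emph{Sets of minimal distances and characterizations of class groups of Krull monoids}, Ramanujan J. \textbf{45} (2018), 719--737.

\bibitem{Zh18b} Q.~Zhong, \emph{A characterization of finite abelian groups via sets of lengths in transfer Krull monoids}, Commun. Algebra \textbf{46} (2018), 4021--4041.

\bibitem{Zh26} Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
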